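\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pt}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\fB}{\widehat{\dot B}{}}
\newcommand{\B}{\mathcal B}
\newcommand{\An}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Navier-Stokes-Korteweg equations with zero sound speed]
{A short proof of analyticity and asymptotic behavior for the compressible
Navier-Stokes-Korteweg equations with zero sound speed}
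\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier-Stokes-Korteweg system in $\R^d$ $(d\ge3)$ near a constant
state at which the derivative of the pressure vanishes. For small data in critical
Fourier-Besov spaces, Kobayashi-Nakasato (2025) obtained a global analytic solution, its
$L^p$-$L^1$ type decay and a first order asymptotic formula. We give a short self-contained
proof of these three results in their full range of parameters, and correct a sign and a
normalization in the asymptotic formula. The solution is constructed together with a
pointwise bound $e^{-\sqrt t|\xi|}h(\xi)$ on its Fourier transform. The construction rests on
one time-independent convolution inequality, which controls all nonlinear terms at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compressible Navier-Stokes-Korteweg system}
Let $d\ge3$. The density $\rho>0$ and the momentum $m$ of a viscous capillary fluid in $\R^d$
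are governed by
\begin{equation}\label{NSK}
\left\{
\begin{aligned}
&\pt_t\rho+\dv m=0,\\
&\pt_tm+\dv(\rho^{-1}m\otimes m)+\nabla P(\rho)
 =\dv\big(\mathcal T(\rho^{-1}m)+\mathcal K(\rho)\big),\\
&(\rho,m)|_{t=0}=(\rho_0,m_0),
\end{aligned}
\right.
\end{equation}
with the viscous and capillary stresses
\begin{align*}
\mathcal T(u)&=\mu(\nabla u+{}^t\nabla u)+\lambda(\dv u)\Id,\\
\mathcal K(\rho)&=\frac\kappa2\big(\Delta(\rho^2)-|\nabla\rho|^2\big)\Id
 -\kappa\nabla\rho\otimes\nabla\rho .
\end{align*}
The coefficients are constants with $\mu>0$, $\nu:=\lambda+2\mu>0$ and $\kappa>0$. The pressure
$P$ is real analytic near a constant $\rho_*>0$, and the sound speed there is zero:
\[
P'(\rho_*)=0 .
\]
We write $a:=\rho-\rho_*$ and $a_0:=\rho_0-\rho_*$. Solutions are understood in the sense of
distributions, with $\rho$ ranging in a compact subset of $(0,\infty)$ on which $P$ is defined.

\subsection{Known results}
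The model goes back to Van der Waals and Korteweg, and in its modern form to Dunn-Serrin
\cite{DS}. For positive sound speed, small global solutions in critical Besov spaces are due to
Danchin-Desjardins \cite{DD}. Charve-Danchin-Xu \cite{CDX} showed that they are analytic, by
weighted estimates of Foias-Temam type \cite{FT}.

For zero sound speed, the pressure disappears from the linearized system and leaves a quadratic
term of low order, so that more information on the low frequencies is needed. Global solutions
were found by Chikami-Kobayashi \cite{CK} in critical $L^2$-Besov spaces, and by
Kobayashi-Tsuda \cite{KT} and Kobayashi-Murata \cite{KM} in inhomogeneous spaces. Song-Xu
\cite{SX1,SX2} proved analyticity and decay in critical $L^p$-Besov spaces when
$\nu^2\ge4\kappa$ (with $\rho_*=1$). Kobayashi-Nakasato \cite{KN} removed this restriction by
working in Fourier-Besov spaces, and derived an expansion of Fujigaki-Miyakawa type \cite{FM}.
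Theirs are the theorems reproved here. For recent expansions of the same kind for incompressible
flows, see Fukuda-Nakasato \cite{FN}.

Our proof uses the method of Fourier majorants, developed for the incompressible equations by
Le Jan-Sznitman \cite{LS} and Bhattacharya et al.\ \cite{Bh}. Pointwise bounds with the factor
$e^{-\sqrt t|\xi|}$ are due to Lemari\'e-Rieusset \cite{LR1}. His survey \cite[\S1]{LR2}
explains these bounds as well as time-independent majorants in Banach lattices such as Herz
spaces; see also Yang \cite{Ya}. Tendani Soler \cite{TS} applied pointwise Fourier bounds to a
Korteweg system with quantum pressure and positive sound speed. What we add to this method is
explained in the comments after Theorem \ref{thm:decay}.

\subsection{Function spaces}
We set $\wh f(\xi)=\int_{\R^d}e^{-ix\cdot\xi}f(x)\,dx$ and
$\|f\|_{\wh L^p}=\|\wh f\|_{L^{p'}}$, where $1/p+1/p'=1$. For $j\in\Z$, let
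$\An_j=\{\xi\in\R^d;\,2^j\le|\xi|<2^{j+1}\}$.

\begin{dfn}[Herz, Fourier-Besov and Chemin-Lerner norms]
For $s\in\R$ and $1\le p,\s,r\le\infty$, we put
\begin{gather*}
\|h\|_{K^s_\s}:=\big\|\{2^{sj}\|h\|_{L^{p'}(\An_j)}\}_{j\in\Z}\big\|_{\ell^\s},\qquad
\|f\|_{\fB^s_{p,\s}}:=\|\wh f\|_{K^s_\s},\\
\|f\|_{\wt L^r_T(\fB^s_{p,\s})}
:=\big\|\{2^{sj}\|\wh f\|_{L^r(0,T;L^{p'}(\An_j))}\}_{j\in\Z}\big\|_{\ell^\s}.
\end{gather*}
The space $\fB^s_{p,\s}$ consists of the tempered distributions $f$ with $\wh f\in L^1_{loc}$
and finite norm.
\end{dfn}

These norms depend only on $|\wh f|$, so they are equivalent to the norms defined in \cite{KN}
with smooth cut-offs.

\begin{dfn}[The space $CL_T^{(p,\s)}$]
We write $(a,m)\in CL_T^{(p,\s)}$ if $(\wh a,|\xi|^{-1}\wh m)\in C([0,T];L^1)$ and
\begin{align*}
\|(a,m)\|_{CL_T^{(p,\s)}}:={}&
\|(|\nabla|a,m)\|_{\wt L^\infty_T(\fB^{-3+d/p}_{p,\s})\cap\wt L^1_T(\fB^{-1+d/p}_{p,\s})}\\
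&+\|(|\nabla|a,m)\|_{\wt L^\infty_T(\fB^{-1+d/p}_{p,1})\cap\wt L^1_T(\fB^{1+d/p}_{p,1})}
<\infty .
\end{align*}
\end{dfn}

The convention on continuity in time plays no essential role; see Remark \ref{rem:class}.

\section{Main results}

\subsection{Main result I: Analyticity and time-decay of solutions}
The first two statements are Theorems 2.1 and 2.2 of \cite{KN}.

\begin{thm}[Global existence and analyticity]\label{thm:gwp}
Let $d\ge3$, $1\le p<d$ and $1\le\s\le\infty$. There is $\ve_0>0$ with the following property.
If
\[
\mathcal E_0:=\|a_0\|_{\fB^{-2+d/p}_{p,\s}\cap\fB^{d/p}_{p,1}}
+\|m_0\|_{\fB^{-3+d/p}_{p,\s}\cap\fB^{-1+d/p}_{p,1}}\le\ve_0,
\]
then \eqref{NSK} has a global solution, which for every $T>0$ is the only solution with
$(a,m)\in CL_T^{(p,\s)}$. Moreover $e^{\sqrt{c_0t}|\nabla|}(a,m)\in CL_T^{(p,\s)}$ with
$c_0=1/4$, and, uniformly in $T$,
\begin{equation}\label{CLest}
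\|(a,m)\|_{CL_T^{(p,\s)}}\le\|e^{\sqrt{c_0t}|\nabla|}(a,m)\|_{CL_T^{(p,\s)}}\les\mathcal E_0 .
\end{equation}
\end{thm}

\begin{thm}[$L^p$-$L^1$ type decay estimates]\label{thm:decay}
In Theorem \ref{thm:gwp}, let $1\le p\le2$ and $\s=1$. Assume also that
$m_0=\nabla\wt m_0$ and
\[
\mathcal D_{p,0}:=\|(a_0,\wt m_0)\|_{\fB^{-d/p'}_{p,\infty}}<\infty .
\]
Then for all $s>-d/p'$ and $t>0$,
\[
\||\nabla|^sa(t)\|_{\fB^0_{p,1}}+\||\nabla|^{s-1}m(t)\|_{\fB^0_{p,1}}
\le C_s\mathcal D_{p,0}\,t^{-\frac d2(1-\frac1p)-\frac s2}.
\]
\end{thm}

\noindent{\bf Comments on Theorems \ref{thm:gwp}, \ref{thm:decay}}
\begin{enumerate}
\item ({\it The main idea}) We seek $v=(\wh a,-i|\xi|^{-1}\wh m)$ with
$|v(t,\xi)|\le e^{-\sqrt t|\xi|}h(\xi)$. Suppose that frequencies $\xi_1,\dots,\xi_n$ interact
to produce $\xi$, and let $R=\sum|\xi_i|$. Every nonlinear term has a symbol of size at most
$C^n(1+R^2)$, and the weights multiply to $e^{-\sqrt\tau R}$. In \cite{LR2,TS} this product is
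replaced at once by $e^{-\sqrt\tau|\xi|}$. We keep it, and the Duhamel integral then gains
$R^{-2}$ rather than $|\xi|^{-2}$. What remains is the time-independent kernel $1+R^{-2}$, which
is estimated in Lemma \ref{lem:bil}.

\item ({\it Comparison with \cite{KN}}) There the nonlinearity is estimated term by term, four
times over: for existence, for analyticity, in a norm of negative order and in $\wh L^1$. This
requires Bony's decomposition, several families of product laws in Chemin-Lerner spaces with and
without Gevrey weights, and composition estimates. Here their place is taken by the three
elementary lemmas of Section \ref{sec:pre} and one pointwise estimate, Proposition
\ref{prop:key}. The sign of $\nu^2-4\kappa$ never matters.

\item ({\it Borrowed ideas}) The dyadic summation in Lemma \ref{lem:bil} is a stationary form of
the usual proof of product laws, and it yields the same restriction $p<d$ as in \cite{SX1,KN}.
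The norm used for uniqueness is of Lei-Lin type \cite{LL}. Deducing decay from analyticity is
an idea of Oliver-Titi \cite{OT}, also used in \cite{BBT,KN}.
\end{enumerate}

\subsection{Main result II: Asymptotic behavior of solutions}
The pair $(\rho,m)/\rho_*$ solves \eqref{NSK} with $\mu,\lambda,\kappa,P$ replaced by
$\mu/\rho_*$, $\lambda/\rho_*$, $\kappa\rho_*$, $P(\rho_*\,\cdot)/\rho_*$. We therefore take
$\rho_*=1$ from now on, and put
\begin{align*}
Q(a)&:=P(1+a)-P(1)=\sum_{n\ge2}\frac{P^{(n)}(1)}{n!}a^n,\\
\wt{\mathcal K}(a)&:=\frac\kappa2|\nabla a|^2\Id+\kappa\nabla a\otimes\nabla a .
\end{align*}
Let $g_1,g_2$ be the solutions of
\begin{equation}\label{ode}
g''+\nu g'+\kappa g=0,\qquad (g_1,g_1')(0)=(1,0),\quad(g_2,g_2')(0)=(0,1).
\end{equation}
With $\nu_\pm=\frac12(\nu\pm\sqrt{\nu^2-4\kappa})$, they are
\[
g_1(z)=\frac{\nu_+e^{-\nu_-z}-\nu_-e^{-\nu_+z}}{\nu_+-\nu_-},\qquad
g_2(z)=\frac{e^{-\nu_-z}-e^{-\nu_+z}}{\nu_+-\nu_-},
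\]
read as $(1+\nu z/2)e^{-\nu z/2}$ and $ze^{-\nu z/2}$ when $\nu^2=4\kappa$. Set $g_3:=g_2'$ and
define kernels by
\[
\wh G_i(t,\xi)=g_i(t|\xi|^2)\quad(i=1,2,3),\qquad \wh H(t,\xi)=e^{-\mu t|\xi|^2}.
\]
Finally, with $\om=\xi/|\xi|$, let $\mathcal R_j$ and $\mathcal P$ be the Fourier multipliers
with symbols $i\om_j$ and $\Id-\om\otimes\om$.

\begin{thm}[Asymptotic behavior]\label{thm:asy}
In Theorem \ref{thm:gwp}, let $1\le p\le2$ and $\s=1$. Assume also that $m_0=\nabla\wt m_0$ and
$a_0,\wt m_0\in L^1(\R^d)$. Then the integrals
\begin{gather*}
\alpha:=\int_{\R^d}a_0\,dy,\qquad
\beta:=\int_{\R^d}\wt m_0\,dy-\int_0^\infty\!\!\int_{\R^d}Q(a)\,dyd\tau,\\
M:=\int_0^\infty\!\!\int_{\R^d}\Big(\frac{m\otimes m}{1+a}+\wt{\mathcal K}(a)\Big)dyd\tau
\end{gather*}
converge absolutely. Summing over $j,k=1,\dots,d$, set
\begin{align*}
a_\infty&:=\alpha G_1+\beta G_2+M_{jk}\mathcal R_j\mathcal R_kG_2,\\
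m_\infty&:=\nabla\big(-\kappa\alpha G_2+\beta G_3+M_{jk}\mathcal R_j\mathcal R_kG_3\big)
-\mathcal P(M\nabla H).
\end{align*}
Then for all $s>-d/p'$,
\[
\lim_{t\to\infty}t^{\frac d2(1-\frac1p)+\frac s2}
\Big(\||\nabla|^s(a-a_\infty)(t)\|_{\wh L^p}
+\||\nabla|^{s-1}(m-m_\infty)(t)\|_{\wh L^p}\Big)=0 .
\]
\end{thm}

\begin{rem}
For $1<p\le2$, the assertion on $a$ is Theorem 2.3 of \cite{KN}, with two corrections to the
formula printed there. First, \cite{KN} defines the kernels by the unitary Fourier transform, in
which case the profile needs a factor $(2\pi)^{-d/2}$.

Second, the profile in \cite{KN} contains $+G_2\iint Q(a)$, while ours contains
$-G_2\iint Q(a)$. The pressure acts on $m$ as the force $-\nabla Q(a)$, and this minus sign is
dropped in the term $N_1$ of \cite[\S7.3]{KN}. Since
$t^{\frac d{2p'}+\frac s2}\||\nabla|^sG_2(t)\|_{\wh L^p}$ is a positive constant, both versions
can hold only if $\iint Q(a)=0$. This fails, for example, when $P(\rho)=(\rho-1)^2$ and
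$a_0\ne0$.

The assertion on $m$ replaces the expansion stated without proof, and with partly different
coefficients, in \cite[Remark 2.4]{KN}.
\end{rem}

Section \ref{sec:pre} contains the three lemmas, and Section \ref{sec:lin} turns \eqref{NSK} into
an integral equation. Theorems \ref{thm:gwp}, \ref{thm:decay} and \ref{thm:asy} are proved in
Sections \ref{sec:gwp}, \ref{sec:decay} and \ref{sec:asy}, respectively. No result from the
references is used in the proofs.

\medskip
\noindent{\bf Notation.}
We write $A\les B$ for $A\le CB$. Constants may change from line to line and depend on
$d,p,\s,s$ and on the coefficients and pressure in \eqref{NSK}. They do not depend on time,
frequency, or the degree $n$ of a nonlinear term. For a function $f$ of $\xi$, we set
$f_j:=f1_{\An_j}$ in Section \ref{sec:pre}.

\section{Preliminaries}\label{sec:pre}

\subsection{Bilinear estimates}
The majorants will belong to the spaces
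\[
Y:=K^{-2+d/p}_\s\cap K^{d/p}_1,\qquad Z:=K^{-d/p'}_\infty .
\]
H\"older's inequality on each annulus gives
\begin{equation}\label{emb}
\|f\|_{L^1}\les\|f\|_{K^{d/p}_1}\le\|f\|_Y,\qquad\|f\|_Z\les\|f\|_{L^\infty}.
\end{equation}
With $[f]_j:=(1+4^{-j})2^{jd/p}\|f_j\|_{L^{p'}}$, we have
\begin{equation}\label{Ynorm}
\|f\|_Y\simeq\|\{[f]_j\}_{j\in\Z}\|_{\ell^\s}+\sum_{j\ge0}[f]_j ,
\end{equation}
because $\ell^1\subset\ell^\s$ and $\sum_{j<0}4^j[f]_j\le\sup_j[f]_j$. For $f,g\ge0$, define
\[
\B(f,g)(\xi):=\int_{\R^d}\Big(1+\frac1{(|\eta|+|\xi-\eta|)^2}\Big)f(\eta)g(\xi-\eta)\,d\eta .
\]

\begin{lem}\label{lem:bil}
If $d\ge3$, $1\le p<d$ and $1\le\s\le\infty$, then for $f,g\ge0$,
\[
\|f*g\|_Y\le\|\B(f,g)\|_Y\les\|f\|_Y\|g\|_Y .
\]
\end{lem}

\begin{proof}
The first inequality holds because $f*g\le\B(f,g)$. For the second, by symmetry it suffices to
estimate $h:=\sum_{k\le l}(1+4^{-l})f_k*g_l$. For $k\le l$, the function $f_k*g_l$ vanishes on
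$\An_j$ unless $l\ge j-1$.

Let $0\le\delta\le\min(d/p,d/p')$ and $1/q=1/p'-\delta/d$. By the H\"older and Young
inequalities,
\begin{align*}
\|f_k*g_l\|_{L^{p'}(\An_j)}\les2^{j\delta}\|f_k*g_l\|_{L^q}
&\le2^{j\delta}\|f_k\|_{L^{d/(d-\delta)}}\|g_l\|_{L^{p'}}\\
&\les2^{(j-k)\delta}2^{kd/p}\|f_k\|_{L^{p'}}\|g_l\|_{L^{p'}} .
\end{align*}
Consequently
\[
[h]_j\les(1+4^{-j})\sum_{l\ge j-1}2^{(j-l)d/p}[g]_l
\sum_{k\le l}2^{(j-k)\delta}2^{kd/p}\|f_k\|_{L^{p'}} .
\]
For $j\ge0$ take $\delta=0$; the inner sum is then at most $\|f\|_Y$. For $j<0$ take
$\delta=\min(1,d/p')$, which is allowed since $p<d$. As
$2^{kd/p}\|f_k\|_{L^{p'}}\le4^k\|f\|_Y$, the inner sum is then
$\les2^{(j-l)\delta}4^l\|f\|_Y$. In both cases
\[
[h]_j\les\|f\|_Y\sum_{l\ge j-1}2^{(j-l)\theta}[g]_l,\qquad
\theta:=\min\Big(\frac dp-1,\,d-2\Big)>0 .
\]
Young's inequality for sequences now bounds both terms in \eqref{Ynorm} for $h$; note that the
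sum over $j\ge0$ involves only $l\ge-1$.
\end{proof}

\begin{lem}\label{lem:L2}
If $1\le p\le2$ and $\s=1$, then for $f\ge0$,
\[
\|\B(f,f)\|_{L^\infty}\le\|(1+|\xi|^{-1})f\|_{L^2}^2\les\|f\|_Y\|f\|_Z .
\]
\end{lem}

\begin{proof}
The kernel of $\B$ is at most $(1+|\eta|^{-1})(1+|\xi-\eta|^{-1})$, so the first inequality is
the Cauchy-Schwarz inequality. Since $p'\ge2$, H\"older's inequality gives
\[
(1+4^{-j})\|f_j\|_{L^2}^2\les(1+4^{-j})2^{jd/p-jd/p'}\|f_j\|_{L^{p'}}^2\le[f]_j\|f\|_Z ,
\]
and we sum over $j$.
\end{proof}

\subsection{A calculus fact}
We repeatedly use that $\int_0^\infty e^{-b\sqrt\tau}\,d\tau=2b^{-2}$ for $b>0$.

\begin{lem}\label{lem:time}
For $t\ge0$ and $0<r\le R$,
\[
\int_0^te^{-2\sqrt{t-\tau}\,r}e^{-\sqrt\tau R}\,d\tau\le\frac8{R^2}\,e^{-\sqrt t\,r}.
\]
\end{lem}

\begin{proof}
Since $\sqrt t\le\sqrt{t-\tau}+\sqrt\tau$, the integrand is at most
\[
e^{-\sqrt t\,r}\,e^{-\sqrt{t-\tau}\,r}\,e^{-\sqrt\tau(R-r)} .
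\]
One of $r$ and $R-r$ is at least $R/2$. Of the last two factors, integrate the corresponding
one and bound the other by $1$.
\end{proof}

\section{Linear analysis and the integral equation}\label{sec:lin}

Since $\mathcal K(1+a)=\kappa(\Delta a)\Id+\frac\kappa2\Delta(a^2)\Id-\wt{\mathcal K}(a)$, the
system \eqref{NSK} reads
\[
\pt_ta+\dv m=0,\qquad\pt_tm-\dv\mathcal T(m)-\kappa\nabla\Delta a=-\dv F,
\]
where
\begin{equation}\label{flux}
\begin{aligned}
F&:=F_0+\mathcal T\Big(\frac{am}{1+a}\Big)-\frac\kappa2\Delta(a^2)\Id,\\
F_0&:=Q(a)\Id+\frac{m\otimes m}{1+a}+\wt{\mathcal K}(a).
\end{aligned}
\end{equation}
In terms of $v:=(\wh a,-i|\xi|^{-1}\wh m)$ and $\om=\xi/|\xi|$, this is
\[
\pt_tv+|\xi|^2A(\om)v=N(v):=(0,-\wh F\om),
\]
with
\[
A(\om):=\begin{pmatrix}0&-{}^t\om\\ \kappa\om&\mu\Id+(\lambda+\mu)\om\otimes\om\end{pmatrix}.
\]
The initial value $v_0$ satisfies $\|v_0\|_Y\simeq\mathcal E_0$.

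\subsection{The linear part}
Let $S(t,\xi):=e^{-t|\xi|^2A(\om)}$. Write a vector of $\mathbb C^{1+d}$ as $(x,y\om+w)$ with
$x,y\in\mathbb C$ and $\om\cdot w=0$. In the variable $z=t|\xi|^2$, the linear system becomes
$x'=y$, $y'=-\kappa x-\nu y$, $w'=-\mu w$. By \eqref{ode} we have $g_1'=-\kappa g_2$, and hence
\begin{equation}\label{S}
S(t,\xi)(x,y\om+w)
=\big(g_1(z)x+g_2(z)y,\ (-\kappa g_2(z)x+g_3(z)y)\om+e^{-\mu z}w\big).
\end{equation}
As $\nu,\kappa>0$, both $\nu_\pm$ have positive real part. Thus, for some $c,C_1>0$,
\begin{equation}\label{Sbound}
|S(t,\xi)|\le Ce^{-ct|\xi|^2}\le C_1e^{-2\sqrt t|\xi|}.
\end{equation}

\subsection{The nonlinear part}
Expand $F$ in powers of $(a,m)$. Because $P'(1)=0$, only degrees $n\ge2$ occur. The part of
degree $n$ is
\[
\frac{P^{(n)}(1)}{n!}a^n\Id+(-a)^{n-2}m\otimes m-\mathcal T\big((-a)^{n-1}m\big),
\]
together with $\wt{\mathcal K}(a)-\frac\kappa2\Delta(a^2)\Id$ when $n=2$. The coefficients are
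bounded by $C^n$, since $P$ is analytic.

Let $\xi_1,\dots,\xi_n$ be the frequencies of the factors, and $R:=|\xi_1|+\dots+|\xi_n|$. When a
term is expressed through $v$, each derivative and each factor $m$ contributes a multiplier of
size at most $R$. The pressure term has no such multiplier, and every other term has exactly two.
Therefore $N(v)=\sum_{n\ge2}N_n(v,\dots,v)$, where $N_n$ is $n$-linear and
\begin{equation}\label{Nn}
|N_n(v_1,\dots,v_n)(\xi)|\le C^n\int_{\xi_1+\dots+\xi_n=\xi}(1+R^2)\prod_{i=1}^n|v_i(\xi_i)| .
\end{equation}
Here the integral is taken with respect to $d\xi_1\cdots d\xi_{n-1}$.

To justify the expansion, let $I=[t_0,t_1]$ have length at most $1$, and set
\[
\|v\|_{E(I)}:=\|v\|_{L^\infty(I;L^1)}+\|(1+|\xi|^2)v\|_{L^1(I;L^1)} .
\]
By \eqref{emb}, $\|v\|_{E(I)}\les\|(a,m)\|_{CL_T^{(p,\s)}}$ if $I\subset[0,T]$. From \eqref{Nn}
and $1+R^2\le n\sum_i(1+|\xi_i|^2)$ we get
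\begin{equation}\label{NE}
\|N_n(v_1,\dots,v_n)\|_{L^1(I;L^1)}\le C^n\prod_{i=1}^n\|v_i\|_{E(I)} .
\end{equation}
Suppose that $\|v\|_{E(I)}$ is small. Then $a$ is uniformly small,
$(\nabla a,m)\in L^2(I;L^\infty)$, and the series for $N(v)$ converges in $L^1(I\times\R^d)$.
For such $v$, the system on $I$ is thus equivalent to the Duhamel formula
\begin{equation}\label{IE}
v(t)=S(t-t_0)v(t_0)+\int_{t_0}^tS(t-\tau)N(v(\tau))\,d\tau\qquad\text{for a.e. }\xi .
\end{equation}

\section{Existence of the global solution and analyticity}\label{sec:gwp}

\subsection{The pointwise estimate}
Let $X$ be the space of measurable functions $v:[0,\infty)\times\R^d\to\mathbb C^{1+d}$ that are
continuous in $t$ for a.e.\ $\xi$ and whose majorant
\[
v^\sharp(\xi):=\sup_{t\ge0}e^{\sqrt t|\xi|}|v(t,\xi)|
\]
belongs to $Y$. We set $\|v\|_X:=\|v^\sharp\|_Y$. By \eqref{emb}, an absolutely convergent series
in $X$ converges uniformly in $t$ for a.e.\ $\xi$, so $X$ is a Banach space. Put
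$\J f(t):=\int_0^tS(t-\tau)f(\tau)\,d\tau$.

\begin{prop}\label{prop:key}
For $n\ge2$ and $v_1,\dots,v_n\in X$,
\begin{equation}\label{key}
\big(\J N_n(v_1,\dots,v_n)\big)^\sharp
\le C^n\,\B(v_1^\sharp,v_2^\sharp)*v_3^\sharp*\dots*v_n^\sharp .
\end{equation}
In particular, $\|\J N_n(v_1,\dots,v_n)\|_X\le C^n\prod_i\|v_i\|_X$.
\end{prop}

\begin{proof}
We apply \eqref{Sbound}, \eqref{Nn}, and then Lemma \ref{lem:time} with $r=|\xi|\le R$:
\begin{align*}
|\J N_n(t,\xi)|
&\le C_1\int_0^te^{-2\sqrt{t-\tau}|\xi|}|N_n(\tau,\xi)|\,d\tau\\
&\le C^n\int_{\xi_1+\dots+\xi_n=\xi}(1+R^2)
\Big(\int_0^te^{-2\sqrt{t-\tau}|\xi|}e^{-\sqrt\tau R}\,d\tau\Big)\prod_iv_i^\sharp(\xi_i)\\
&\le C^ne^{-\sqrt t|\xi|}\int_{\xi_1+\dots+\xi_n=\xi}(1+R^{-2})\prod_iv_i^\sharp(\xi_i).
\end{align*}
Since $R\ge|\xi_1|+|\xi_2|$, this proves \eqref{key}. The norm estimate follows from $n-1$
applications of Lemma \ref{lem:bil}. The computation also shows that, for a.e.\ $\xi$, the
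function $N_n(\cdot,\xi)$ is locally integrable on $[0,\infty)$, so that $\J N_n(\cdot,\xi)$ is
continuous.
\end{proof}

\subsection{The proof of Theorem \ref{thm:gwp}}

\noindent{\it Existence.}
Let $\ve:=2C_1\|v_0\|_Y\les\ve_0$. On the closed ball of radius $\ve$ in $X$, define
\[
\Phi(v):=Sv_0+\sum_{n\ge2}\J N_n(v,\dots,v).
\]
By \eqref{Sbound} we have $(Sv_0)^\sharp\le C_1|v_0|$, so $\|\Phi(0)\|_X\le\ve/2$. By
Proposition \ref{prop:key} and multilinearity, the Lipschitz constant of $\Phi$ on the ball is at
most $\sum_{n\ge2}nC^n\ve^{n-1}$, which is at most $1/2$ if $\ve_0$ is small. Hence $\Phi$ is a
contraction of the ball, and the iterates $\Phi^k(0)$ converge to a fixed point $v$ with
\begin{equation}\label{ptw}
|v(t,\xi)|\le e^{-\sqrt t|\xi|}v^\sharp(\xi),\qquad\|v^\sharp\|_Y\les\mathcal E_0 .
\end{equation}
Each iterate corresponds to a real pair $(a,m)$, and so does $v$.

\smallskip
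\noindent{\it Analyticity and the estimate \eqref{CLest}.}
The Fourier transform of $(|\nabla|a,m)$ has modulus $|\xi||v|$. For $r=1,\infty$, the bound
\eqref{ptw} gives
\begin{align*}
\big\|e^{\sqrt t|\xi|/2}|\xi|v\big\|_{L^r(0,\infty;L^{p'}(\An_j))}
&\les2^j\big\|e^{-2^{j-1}\sqrt t}\big\|_{L^r(0,\infty)}\|v^\sharp\|_{L^{p'}(\An_j)}\\
&\les2^{j(1-2/r)}\|v^\sharp\|_{L^{p'}(\An_j)} .
\end{align*}
Multiply by $2^{j(s-1+2/r)}$. Taking the $\ell^\s$-norm with $s=-2+d/p$ and the $\ell^1$-norm
with $s=d/p$, we obtain \eqref{CLest}. As $v^\sharp\in L^1$, dominated convergence shows that
$v$ and $e^{\sqrt t|\xi|/2}v$ belong to $C([0,\infty);L^1)$. Finally,
$\|v\|_{E(I)}\les\ve_0$ on all intervals of length at most $1$, so \eqref{IE} shows that
$(1+a,m)$ solves \eqref{NSK}.

\smallskip
\noindent{\it Uniqueness.}
Let $u$ correspond to another solution in $CL_T^{(p,\s)}$ with the same data. Let $t_0$ be
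maximal such that $u=v$ on $[0,t_0]$, and suppose that $t_0<T$. As $I=[t_0,t_1]$ shrinks, both
$\|u\|_{E(I)}$ and $\|v\|_{E(I)}$ tend to $\|v(t_0)\|_{L^1}\les\ve_0$. Fix $t_1>t_0$ for which
both norms are at most $C\ve_0$. Then $u$ and $v$ satisfy \eqref{IE} on $I$. By \eqref{Sbound},
\[
\sup_{t\ge0}|S(t,\xi)|+(1+|\xi|^2)\int_0^1|S(t,\xi)|\,dt\les1 .
\]
Together with \eqref{NE}, this gives
\[
\|u-v\|_{E(I)}\les\|N(u)-N(v)\|_{L^1(I;L^1)}\les\ve_0\|u-v\|_{E(I)} .
\]
For small $\ve_0$ we get $u=v$ on $I$, contrary to the choice of $t_0$. \qed

\begin{rem}\label{rem:class}
If the second solution satisfies $\|(a,m)\|_{CL_T^{(p,\s)}}\les\mathcal E_0$, as in \cite{KN},
then $\|u\|_{E(I)}\les\ve_0$ on every unit interval, and its continuity in time need not be
assumed.

In \cite{KN} the Chemin-Lerner spaces are also described as closures of $C([0,T];\mathcal S_0)$,
where $\mathcal S_0$ consists of the Schwartz functions with spectrum away from $0$. If $p>1$ and
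$\s<\infty$, our solution lies in these closures, with or without the weight. Indeed, its
restriction to each $\An_j$ is continuous in $L^{p'}$ by \eqref{ptw}, and the sum over $j$
converges in norm. In the remaining cases $\mathcal S_0$ is not dense in the space of data, and
$CL_T^{(p,\s)}$ has to be understood through finiteness of the norm, as in
\cite[Definition 1.4]{KN}.
\end{rem}

\section{Time decay estimates}\label{sec:decay}

From now on $1\le p\le2$, $\s=1$ and $m_0=\nabla\wt m_0$. Then
$v_0=(\wh a_0,\om\,\wh{\wt m}_0)$ and $\|v_0\|_Z=\mathcal D_{p,0}$.

\begin{prop}\label{prop:low}
If $\mathcal D_{p,0}<\infty$, then $\|v^\sharp\|_Z\les\mathcal D_{p,0}$ and
$v^\sharp\les|v_0|+\mathcal D_{p,0}$ a.e.
\end{prop}

\begin{proof}
Let $\|u\|_X\le\ve$. By \eqref{key}, \eqref{emb} and Lemma \ref{lem:L2},
\begin{equation}\label{Linf}
\|(\Phi(u)-Sv_0)^\sharp\|_{L^\infty}
\le\sum_{n\ge2}C^n\|\B(u^\sharp,u^\sharp)\|_{L^\infty}\|u^\sharp\|_{L^1}^{n-2}
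\les\ve\|u^\sharp\|_Z .
\end{equation}
Since $L^\infty\subset Z$, it follows that
\[
\|\Phi(u)^\sharp\|_Z\le C_1\mathcal D_{p,0}+\tfrac12\|u^\sharp\|_Z ,
\]
provided $\ve_0$ was chosen small enough, independently of $\mathcal D_{p,0}$. Hence the
majorants of all the iterates $\Phi^k(0)$ have $Z$-norm at most $2C_1\mathcal D_{p,0}$. They
converge to $v^\sharp$ in each $L^{p'}(\An_j)$, which proves the first assertion. The second
follows from \eqref{Linf} with $u=v$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:decay}]
Let $\gamma:=s+d/p'>0$. The quantity to be estimated is comparable to $\|v(t)\|_{K^s_1}$. By
\eqref{ptw} and Proposition \ref{prop:low},
\[
\|v(t)\|_{K^s_1}\le\|v^\sharp\|_Z\sum_{j\in\Z}2^{j\gamma}e^{-2^j\sqrt t}
\les\mathcal D_{p,0}\int_0^\infty r^{\gamma-1}e^{-r\sqrt t}\,dr
\les\mathcal D_{p,0}\,t^{-\gamma/2}.\qedhere
\]
\end{proof}

\section{Asymptotic behavior of solutions}\label{sec:asy}

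We now prove Theorem \ref{thm:asy}. In this section constants may depend on the data. Since
$a_0,\wt m_0\in L^1$, the function $v_0$ is bounded. By \eqref{emb} and Proposition
\ref{prop:low}, $v^\sharp$ is bounded as well, that is,
\begin{equation}\label{dom}
|v(t,\xi)|\les e^{-\sqrt t|\xi|}.
\end{equation}

\subsection{Integrability of the flux}
Let $\varphi(\tau):=\|(a,\nabla a,m)(\tau)\|_{L^2}^2$. By Plancherel's theorem, \eqref{ptw} and
Lemma \ref{lem:L2},
\[
\int_0^\infty\varphi(\tau)\,d\tau\les\int_{\R^d}(1+|\xi|^{-2})\,v^\sharp(\xi)^2\,d\xi<\infty .
\]
As $a$ is uniformly small, the functions $F_0$, $am/(1+a)$ and $a^2$ in \eqref{flux} have
$L^1(\R^d)$-norms $\les\varphi(\tau)$. Thus the integrals defining $\beta$ and $M$ converge
absolutely. Moreover $\wh F(\tau,\cdot)$ is continuous, and the derivatives in \eqref{flux} do
not contribute at $\xi=0$. Hence
\begin{equation}\label{Fhat}
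|\wh F(\tau,\xi)|\les(1+|\xi|^2)\varphi(\tau),\qquad
\wh{\wt m}_0(0)\Id-\int_0^\infty\wh F(\tau,0)\,d\tau=\beta\,\Id-M .
\end{equation}

\subsection{The proof of Theorem \ref{thm:asy}}
The right-hand side of \eqref{IE} with $t_0=0$ is now continuous in $\xi\ne0$, and we use this
representative of $v$. Putting $\xi=\eta/\sqrt t$, so that $\om=\eta/|\eta|$, we find
\[
v\Big(t,\frac\eta{\sqrt t}\Big)=S(1,\eta)\,v_0\Big(\frac\eta{\sqrt t}\Big)
-\int_0^tS\Big(1-\frac\tau t,\eta\Big)
\Big(0,\wh F\Big(\tau,\frac\eta{\sqrt t}\Big)\om\Big)d\tau .
\]
Fix $L>0$ and let $t\to\infty$. Uniformly for $0<|\eta|\le L$, the vector $v_0(\eta/\sqrt t)$
tends to $(\alpha,\wh{\wt m}_0(0)\om)$. For a.e.\ fixed $\tau$, the integrand tends to
$S(1,\eta)(0,\wh F(\tau,0)\om)$, uniformly in the same range, and it is bounded by
$C\varphi(\tau)$ once $t\ge L^2$. Dominated convergence and \eqref{Fhat} therefore give
\begin{equation}\label{lim}
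v\Big(t,\frac\eta{\sqrt t}\Big)\longrightarrow V(\eta):=S(1,\eta)(\alpha,\beta\om-M\om)
\quad\text{uniformly for }0<|\eta|\le L .
\end{equation}

By \eqref{dom} and \eqref{Sbound}, both sides of \eqref{lim} are bounded by $Ce^{-|\eta|}$. For
$s>-d/p'$, the function $|\eta|^s$ lies in $L^{p'}(|\eta|\le L)$, and the norm of
$|\eta|^se^{-|\eta|}$ in $L^{p'}(|\eta|>L)$ tends to $0$ as $L\to\infty$. It follows that
\[
t^{\frac d{2p'}+\frac s2}\big\||\xi|^s\big(v(t,\xi)-V(\sqrt t\,\xi)\big)\big\|_{L^{p'}_\xi}
=\Big\||\eta|^s\Big(v\Big(t,\frac\eta{\sqrt t}\Big)-V(\eta)\Big)\Big\|_{L^{p'}_\eta}
\longrightarrow0 .
\]
It remains to identify the limit. Formula \eqref{S} with
\[
x=\alpha,\qquad y=\beta-\om\cdot M\om,\qquad w=-(\Id-\om\otimes\om)M\om
\]
shows that $V(\sqrt t\,\xi)=(\wh a_\infty,-i|\xi|^{-1}\wh m_\infty)(t,\xi)$, since
$M_{jk}\mathcal R_j\mathcal R_k$ has the symbol $-\om\cdot M\om$. This proves both expansions.
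\qed

\end{document}
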